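# When is root-n estimation possible in errors-in-variables regression?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Butucea and Taupin gave sufficient conditions for estimating a parametric regression at rate $\sqrt n$ when the covariate is observed with error. They asked whether this rate is attainable for all regression functions and all error densities. We show that it is not, and we construct one estimator that attains it for a much larger class of functions than theirs. For splines and step functions under Gaussian errors, their risk bound, which is slower than every power of $n$, becomes $O(1/n)$. Our condition is necessary and sufficient within a class containing all piecewise meromorphic functions. In particular, under $N(0,\sigma^2)$ errors, the height of a Gaussian peak of width $\tau$ is $\sqrt n$-estimable if and only if $\sigma<\tau$.

## 1. The problem and previous results

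We observe $n$ independent copies of
$$Y=f_{\theta_0}(X)+\xi,\qquad Z=X+\varepsilon,$$
where $X,\xi,\varepsilon$ are independent and $\theta_0$ is interior to a compact set $\Theta\subset\mathbb R^d$. The densities $g$ of $X$ and $q$ of $\xi$ are unknown, and $E\xi=0$. The density $p$ of $\varepsilon$ is known. Its characteristic function $\varphi$ is always assumed to have no real zero.

Taupin [14] obtained the rate $\sqrt n$ for polynomial and exponential regression with Gaussian errors. Hong and Tamer [8] obtained it for smooth regression with Laplace errors.

Butucea and Taupin [2] treat general errors. Their Theorem 3.1 bounds the risk in terms of the smoothness of $wf_\theta$, $wf_\theta^2$ and their $\theta$-derivatives, for a chosen weight $w$. Their Theorem 3.2 gives the rate $\sqrt n$ when the Fourier transforms of these functions, divided by $\varphi$, lie in $L^1\cap L^2$. Their Examples 5–7 are
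$$\theta e^{-|x|/2},\qquad \theta 1_{[-1,1]}(x),\qquad \theta_1+\theta_2x+\theta_3(x-a)_++\theta_4|x-b|^3. \tag{1}$$
For these, with Gaussian errors, their squared-risk bound is $(\log n)^A\exp\{-c(\log n)^{r/2}\}$ with $r<1$. They state as the main open question:

> Is it possible to construct a $\sqrt n$-consistent estimator of $\theta^0$ for all regression functions and without any restriction on the smoothness of the errors density?

Two other lines of work are close.

* Efficient-score methods [15, 5, 9] require the resulting estimating equation to have a nonsingular derivative; see, for example, condition (D5) of [9]. They do not determine for which regression functions this holds.
* Adjusted least squares fits algebraic sets, including unions of lines, by debiasing polynomial moments [16, 12, 6]. It gives parametric rates when the noise in every coordinate is Gaussian.

We borrow the idea of an implicit equation from the second line of work. Here the law of $\xi$ is an infinite-dimensional nuisance, and the equation may be transcendental in $x$. To my knowledge, neither a negative answer to the question nor a necessary and sufficient condition on the regression function was known.

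We also use several classical ideas: bounding a minimum-distance estimator by a modulus of continuity [4]; the links between nuisance-free moments, zero information and failure of $\sqrt n$-estimation [1, 3]; impossibility at a fixed distribution [11]; and the analyticity forced by unbiasedness under Gaussian noise [13].

## 2. Results

Let $\Gamma$ be the set of $\gamma=(\theta,g,q)$ with $E\xi=0$ and $E_\gamma Y^4<\infty$. Let $\mathbb P_\gamma$ be the law of $(Y,Z)$. The true value is $\gamma_0\in\Gamma$, and "a.s." refers to it. A dot denotes the gradient in $\theta$, and we write $f=f_{\theta_0}$, $\dot f=\dot f_{\theta_0}$.

Throughout we assume:

**(F)** $f_\theta(x)$ is Borel in $x$ and $C^1$ in $\theta$. Both $f_\theta(x)$ and $\dot f_\theta(x)$ are jointly continuous at every $(\theta,x)$ with $x$ outside a fixed Lebesgue-null set.

Put $\Lambda(x)=\sup_\theta(1+|f_\theta(x)|+|\dot f_\theta(x)|)$. The upper bounds also use the following consequence of assumptions (II$_1$) and (II$_2$) of [2].

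**(Id)** For $\theta\ne\theta_0$ and $v\in\mathbb R^d\setminus\{0\}$, neither $f_\theta(X)-f(X)$ nor $v\cdot\dot f(X)$ vanishes a.s.

### The estimator

Let $\nu(t)=(1+t^2)^{-1}$ and $\mathcal H=\mathbb R\oplus L^2(\nu(t)\,dt;H^2(-1,1))$, where $H^2$ is the Sobolev space in a variable $s$. Define
$$\Phi(y,z)=\big(y^2,\ (t,s)\mapsto e^{itz+isy}\big)\in\mathcal H,\qquad \Psi_\gamma=E_\gamma\Phi(Y,Z),\qquad \widehat\Psi=\frac1n\sum_{i=1}^n\Phi(Y_i,Z_i).$$
Fix a sequence in $\Gamma$ whose images are dense in $\{\Psi_\gamma:\gamma\in\Gamma\}$. Let $\hat\gamma=(\hat\theta,\hat g,\hat q)$ be its first element satisfying
$$\|\Psi_{\hat\gamma}-\widehat\Psi\|\le\inf_{\gamma\in\Gamma}\|\Psi_\gamma-\widehat\Psi\|+n^{-1/2}.$$
There is no bandwidth, and no weight has to be adapted to the regression function.

We call an estimator $T_n$ *stably $\sqrt n$-consistent* at $\gamma_0$ if $\sqrt n(T_n-\theta_n)$ is tight under $\mathbb P_{\gamma_n}^{\otimes n}$ whenever $\gamma_n\in\Gamma$ and $n\chi^2(\mathbb P_{\gamma_n},\mathbb P_{\gamma_0})\to0$.

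### Upper bounds

A *relation* for $f$ is a nonzero polynomial $P(x,y)=\sum_{j=0}^m a_j(x)y^j$, with complex-valued coefficients, such that $P(x,f(x))=0$ for Lebesgue-almost every $x$. It is *nondegenerate* if none of the following vanishes a.s.:
$$a_m(X),\qquad P(X,f(X)+c)\ \ (c\in\mathbb C\setminus\{0\}),\qquad \partial_yP(X,f(X))\,v\cdot\dot f(X)\ \ (v\neq0).$$
The gradient of the criterion in [2] is $-2w\dot f(x)(y-f(x))$, which consists of relations of degree one. We allow any degree, and the estimator does not need to know the relation.

**Theorem 1.** Assume (Id). Let $P$ be a nondegenerate relation such that $a_j(x)=\int e^{itx}\hat a_j(t)\,dt$ with $\hat a_j\in L^1$, and $a_j\Lambda^k$ is bounded for all $j,k$. Then there are a finite set $\Omega\subset\mathbb Q$ and a constant $C$ such that, for all $n$,
$$E|\hat\theta-\theta_0|^2\le\frac Cn+C\sum_{j\le m,\ \omega\in\Omega}\ \inf_{T>0}\left\{\Big(\int_{|t|>T}|\hat a_j(t-\omega)|\,dt\Big)^2+\frac1n\int_{|t|\le T}\frac{|\hat a_j(t-\omega)|^2}{|\varphi(t)|^2\nu(t)}\,dt\right\}.$$
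In particular, suppose that
$$\int_{\mathbb R}\frac{|\hat a_j(t-\omega)|^2}{|\varphi(t)|^2\nu(t)}\,dt<\infty\qquad(j\le m,\ \omega\in\mathbb Q). \tag{2}$$
Then the risk is $O(1/n)$, and $\hat\theta$ is stably $\sqrt n$-consistent at $\gamma_0$.

Thus what matters is the smoothness of an equation satisfied by $f$. The function $f$ itself may be discontinuous.

Consider entire functions $a$ satisfying, for some $C$,
$$|a(x)|\le C(1+|x|)^C\,W(\operatorname{Im}x).$$
Let $\mathcal B$ be this class when $W(u)=e^{T|u|}$ for some $T$. These are the band-limited functions of polynomial growth, and they include all polynomials. Let $\mathcal G_\sigma$ be the class with $W(u)=e^{u^2/(2\sigma^2)}$. Define
$$\sigma_*(f)=\sup\{\sigma>0:\ f\text{ has a relation with coefficients in }\mathcal G_\sigma\},\qquad\sup\emptyset=0.$$
Nondegeneracy need not be checked under the following condition.

**(S)** Either $g>0$ a.e., or $\mathbb R$ is a finite union of Borel sets of positive $X$-probability, on each of which $f$ agrees a.e. with a function meromorphic on $\mathbb C$.

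**Theorem 2.** Assume (Id) and (S). Then $E|\hat\theta-\theta_0|^2=O(1/n)$, and $\hat\theta$ is stably $\sqrt n$-consistent at $\gamma_0$, in each of these cases:

* **(a)** $\Lambda$ has polynomial growth and $f$ has a relation with coefficients in $\mathcal B$. The error density may be arbitrarily smooth.
* **(b)** $\Lambda(x)\le Ce^{C|x|}$, and $|\varphi(t)|\ge ce^{-\sigma^2t^2/2}$ for some $c>0$ and $0<\sigma<\sigma_*(f)$.

If $f$ has finitely many pieces $f_1,\dots,f_m$, then $\prod_i(y-f_i(x))$ is a relation. Hence (a) covers step functions and splines with finitely many pieces, and more generally semialgebraic functions.

If $f$ has a relation with entire coefficients of order less than 2, then $\sigma_*(f)=\infty$: multiply the relation by $e^{-\eta x^2}$ with $\eta$ small. So, under (Id) and (S), **all three examples in (1) have risk $O(1/n)$ for every error law considered in the examples of [2], including Gaussian errors.** Section 7 gives an asymptotically normal version.

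### The converse

Say that $f$ *lies on a $\mathcal B$-curve*, respectively a *$\mathcal G_\sigma$-curve*, if some nonzero entire function $H$ on $\mathbb C^2$ satisfies $H(x,f(x))=0$ a.e. and, with the corresponding $W$,
$$|H(x,y)|\le C(1+|x|+|y|)^C\,W(\operatorname{Im}x)\,e^{|\operatorname{Im}y|/4}. \tag{3}$$

**Theorem 3.** Suppose $\Lambda(x)\le C(1+|x|)^\kappa$ with $\kappa\ge0$. Let $g_*\propto(1+|x|)^{-N}$ with $N=20\kappa+4$, and let $q_*$ be the density defined in Section 5.

* **(a)** If $f$ lies on no $\mathcal G_\sigma$-curve and $\varepsilon\sim N(0,\sigma^2)$, no estimator is stably $\sqrt n$-consistent at $(\theta_0,g_*,q_*)$.
* **(b)** If $f$ lies on no $\mathcal B$-curve, the same holds for some error density $p\in L^2$ with $\varphi>0$.
* **(c)** Suppose the hypothesis of (a), or that of (b), holds for every $f_\theta$ with $\theta$ in a ball. Then, for the Gaussian error or a suitable error density respectively, even pointwise $\sqrt n$-consistency is impossible. For every estimator $T_n$ there is a fixed $(\theta,g,q_*)$, with $g_*/2\le g\le2g_*$, under which $\sqrt n(T_n-\theta)$ is not tight.

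Call $f$ *algebroid* if it has a relation with entire coefficients, with no growth restriction. This includes every function with finitely many meromorphic pieces, and hence all ten examples of [2].

**Theorem 4 (characterization).** Suppose $f$ is algebroid, $\Lambda$ has polynomial growth, and (Id) holds for positive $g$. Consider all $\gamma_0=(\theta_0,g,q)\in\Gamma$ with $g>0$.

* **(a)** Stably $\sqrt n$-consistent estimation is possible at all these points, for every error density, **if and only if** $f$ has a relation with coefficients in $\mathcal B$.
* **(b)** For $N(0,\sigma^2)$ errors, it is possible at all these points if $\sigma<\sigma_*(f)$, and impossible at some of them if $\sigma>\sigma_*(f)$.

In the positive cases $\hat\theta$ achieves it, with risk $O(1/n)$.

**Theorem 5 (an exact threshold).** Let $f_\theta(x)=\theta e^{-x^2/(2\tau^2)}$, $\Theta=[1,2]$ and $\varepsilon\sim N(0,\sigma^2)$.

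* If $\sigma<\tau$, then $E|\hat\theta-\theta_0|^2=O(1/n)$ for every $\gamma_0\in\Gamma$ with $1<\theta_0<2$.
* If $\sigma\ge\tau$, every estimator fails to be $\sqrt n$-consistent at some such fixed $\gamma_0$. This remains true if $\xi$ is known to be standard normal.

## 3. Proof of Theorem 1

Put $\rho(\gamma)=\|\Psi_\gamma-\Psi_{\gamma_0}\|$. Since $\|\Phi(y,z)\|^2\le C(1+y^4)$ and $\rho(\hat\gamma)\le2\|\widehat\Psi-\Psi_{\gamma_0}\|+n^{-1/2}$,
$$E\rho(\hat\gamma)^2\le C/n. \tag{4}$$
Define
$$M^\gamma_{j,\omega}(s)=E_\gamma\big[a_j(X)e^{i\omega X+isY}\big],\qquad \eta_\omega(\gamma)=\sum_{j\le m}\|M^\gamma_{j,\omega}-M^{\gamma_0}_{j,\omega}\|_{C^1[-1,1]}.$$

**Lemma 1.** There are a finite set $\Omega\subset\mathbb Q$ and $C,\rho_0>0$ such that $\rho(\gamma)\le\rho_0$ implies $|\theta-\theta_0|\le C\sum_{\omega\in\Omega}\eta_\omega(\gamma)$.

*Proof.* Suppose not. Enumerating $\mathbb Q$, we obtain $\gamma_n$ with $\Delta_n=\theta_n-\theta_0\neq0$ such that
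$$\rho(\gamma_n)\to0,\qquad \eta_\omega(\gamma_n)=o(|\Delta_n|)\quad\text{for every }\omega\in\mathbb Q.$$
We pass to subsequences freely. Indices $n$ and $0$ refer to $\gamma_n$ and $\gamma_0$.

*Step 1: consistency.* The first coordinate of $\Psi$ gives $E_nf_{\theta_n}(X)^2+E_n\xi^2\le B$ for some $B$. We may assume that $\theta_n\to\theta_\infty$ and that, for a.e. $t$, $E_ne^{itZ+isY}\to E_0e^{itZ+isY}$ in $H^2(-1,1)\subset C^1[-1,1]$. Divide by $\varphi(t)$ and take the value and derivative at $s=0$. For a.e. $t$,
$$E_ne^{itX}\to E_0e^{itX},\qquad E_n[f_{\theta_n}(X)e^{itX}]\to E_0[f(X)e^{itX}].$$
The first limit, tested against Schwartz functions, gives weak convergence of the laws of $X$. By (F), the extended continuous mapping theorem and uniform integrability, the second sequence also tends to $E_0[f_{\theta_\infty}(X)e^{itX}]$. Hence $f_{\theta_\infty}(X)=f(X)$ a.s., so $\theta_n\to\theta_0$.

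*Step 2: a differential equation.* Let $\psi_n$ be the characteristic function of $\xi$ under $\gamma_n$. Then $M^n_{j,\omega}=\psi_nF^n_{j,\omega}$, where
$$F^n_{j,\omega}(s)=E_n\big[a_j(X)e^{i\omega X+isf_{\theta_n}(X)}\big].$$
These functions are smooth because every $a_j\Lambda^k$ is bounded.

Since $a_m(X)$ is not a.s. zero, there is a rational $\omega_*$ with $F^0_{m,\omega_*}(0)\ne0$. Choose $J=[-\delta,\delta]\subset[-1,1]$ on which $F^0_{m,\omega_*}$ has no zero and $|\psi_n|\ge1/2$ for all $n$. This is possible since $|1-\psi_n(s)|\le Bs^2/2$. Also $|\psi_n'|\le\sqrt B$.

Put $\lambda_n=\psi_0/\psi_n-1$. Then $\lambda_n(0)=\lambda_n'(0)=0$, and in $C^1(J)$,
$$F^n_{j,\omega}-F^0_{j,\omega}=\lambda_nF^0_{j,\omega}+\frac{M^n_{j,\omega}-M^0_{j,\omega}}{\psi_n}=\lambda_nF^0_{j,\omega}+o(|\Delta_n|). \tag{5}$$
Write $D=-i\,d/ds$. Since $P(X,f(X))=0$ with probability one under every $\gamma_n$ and under $\gamma_0$,
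$$\sum_jD^j(F^n_{j,\omega}-F^0_{j,\omega})=E_n\big[e^{i\omega X+isf_{\theta_n}(X)}P(X,f_{\theta_n}(X))\big]=\Delta_n\cdot b^n_\omega(s), \tag{6}$$
where
$$b^n_\omega(s)=E_n\Big[e^{i\omega X+isf_{\theta_n}(X)}\int_0^1\partial_yP\big(X,f_{\theta_0+u\Delta_n}(X)\big)\dot f_{\theta_0+u\Delta_n}(X)\,du\Big].$$
The integrand and its $s$-derivative are uniformly bounded. Thus $b^n_\omega$ is bounded in $C^1(J)$. By Step 1 and (F) it converges pointwise, hence uniformly, to the smooth function
$$b_\omega(s)=E_0\big[e^{i\omega X+isf(X)}\partial_yP(X,f(X))\dot f(X)\big].$$

*Step 3: compactness.* Set
$$r_n=|\Delta_n|+\|\lambda_n\|_{C^1(J)},\qquad v_n=\frac{\Delta_n}{r_n},\qquad \ell_n=\frac{\lambda_n}{r_n},\qquad U^n_{j,\omega}=\frac{F^n_{j,\omega}-F^0_{j,\omega}}{r_n}.$$
By (5), $U^n_{j,\omega}=\ell_nF^0_{j,\omega}+o(1)$, which is bounded in $C^1(J)$. Let $Vu(s)=i\int_0^su$. Then $DV$ is the identity, and $V$ is compact on $C^1(J)$ by Arzelà–Ascoli. Nondegeneracy forces $m\ge1$. By (6),
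$$U^n_{m,\omega}+\sum_{j<m}V^{m-j}U^n_{j,\omega}-V^m(v_n\cdot b^n_\omega) \tag{7}$$
is a polynomial of degree less than $m$. These polynomials form a bounded sequence in a finite-dimensional space. It follows that $U^n_{m,\omega}$ is precompact in $C^1(J)$. Taking $\omega=\omega_*$ shows that $\ell_n$ is precompact too.

We may therefore assume $(v_n,\ell_n)\to(v,\ell)$, where
$$|v|+\|\ell\|_{C^1(J)}=1,\qquad \ell(0)=\ell'(0)=0. \tag{8}$$
The limit of (7) is again a polynomial of degree less than $m$. For $\omega=\omega_*$, this shows that $\ell\in C^k$ implies $\ell\in C^{k+1}$. So $\ell$ is smooth. Applying $D^m$ to the limit gives
$$\sum_jD^j(\ell F^0_{j,\omega})=v\cdot b_\omega\qquad(\omega\in\mathbb Q).$$

*Step 4: the limit is zero.* Since $D(e^{isf}\ell)=e^{isf}(f+D)\ell$, the last equation says
$$E_0\Big[e^{i\omega X+isf(X)}\big\{P(X,f(X)+D)\ell(s)-\partial_yP(X,f(X))\,v\cdot\dot f(X)\big\}\Big]=0.$$
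It extends to real $\omega$ by continuity. Use Fourier uniqueness for each rational $s$, and then continuity in $s$. Almost surely,
$$P(X,f(X)+D)\ell(s)=\partial_yP(X,f(X))\,v\cdot\dot f(X)\qquad\text{for all }s\in J. \tag{9}$$
The right side does not depend on $s$. Thus the polynomial $u\mapsto P(X,f(X)+u)$ belongs a.s. to the ideal
$$\{A\in\mathbb C[u]:A(D)\ell'=0\text{ on }J\}.$$
This ideal is nonzero. By nondegeneracy, its monic generator has no nonzero root and is not divisible by $u^2$. The generator is therefore $1$ or $u$, so $\ell''=0$. By (8), $\ell=0$. Now (9) and nondegeneracy give $v=0$, contradicting (8). ∎

To finish the proof of the theorem, note that
$$M^\gamma_{j,\omega}(s)=\int\hat a_j(t-\omega)\,\frac{E_\gamma e^{itZ+isY}}{\varphi(t)}\,dt.$$
The fraction equals $E_\gamma e^{itX+isY}$. Its $C^1$ norm in $s$ is at most $1+E_\gamma|Y|$, which is bounded when $\rho(\gamma)\le\rho_0$. Use this bound for $|t|>T$, and Sobolev embedding and Cauchy–Schwarz for $|t|\le T$:
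$$\|M^\gamma_{j,\omega}-M^{\gamma_0}_{j,\omega}\|_{C^1}\le C\int_{|t|>T}|\hat a_j(t-\omega)|\,dt+C\rho(\gamma)\Big(\int_{|t|\le T}\frac{|\hat a_j(t-\omega)|^2}{|\varphi(t)|^2\nu(t)}\,dt\Big)^{1/2}.$$
When $\rho(\gamma)>\rho_0$, use $|\theta-\theta_0|\le\operatorname{diam}(\Theta)\rho(\gamma)/\rho_0$. Lemma 1 and (4) now give the risk bound.

Under (2), letting $T\to\infty$ gives $|\theta-\theta_0|\le C\rho(\gamma)$ on all of $\Gamma$. By Cauchy–Schwarz, $\rho(\gamma)^2\le C\chi^2(\mathbb P_\gamma,\mathbb P_{\gamma_0})$. By Pinsker's inequality,
$$\mathrm{TV}(\mathbb P_\gamma^{\otimes n},\mathbb P_{\gamma_0}^{\otimes n})^2\le n\chi^2(\mathbb P_\gamma,\mathbb P_{\gamma_0}). \tag{10}$$
So $n\chi^2\to0$ forces both $\sqrt n|\theta_n-\theta_0|\to0$ and $\mathrm{TV}\to0$. Stable $\sqrt n$-consistency follows. ∎

## 4. The minimal polynomial and the proof of Theorem 2

Let $f$ be algebroid, and let $\mathcal M$ be the field of meromorphic functions on $\mathbb C$. The polynomials in $\mathcal M[y]$ that vanish at $(x,f(x))$ a.e. form a nonzero proper ideal. Let $P_f$ be its monic generator, of degree $m\ge1$.

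By minimality, $P_f$ is squarefree, and each irreducible factor vanishes at $(x,f(x))$ on a set of positive measure. The discriminant of $P_f$ is a nonzero meromorphic function. Hence $\partial_yP_f(x,f(x))\ne0$ a.e.

Under (Id) and (S), **$wP_f$ is nondegenerate for every nonzero meromorphic $w$.** Only the condition on shifts remains to be checked. Suppose $P_f(X,f(X)+c)=0$ a.s. with $c\ne0$. By (S), using the identity theorem in its second case, this holds Lebesgue-a.e. Then $P_f(x,y+c)-P_f(x,y)$ lies in the ideal. It has degree $m-1$ and leading coefficient $mc\ne0$, a contradiction.

**Lemma 2.** Let $f$ be algebroid, and let $H$ be entire on $\mathbb C^2$ with $H(x,f(x))=0$ a.e. Suppose $H(\cdot,a)\not\equiv0$. Then $w=H(\cdot,a)/P_f(\cdot,a)$ is well defined and nonzero. Every coefficient of $wP_f$ is entire and bounded in modulus by
$$C\max_{|y-a|\le2}|H(x,y)|.$$

*Proof.* Let $E$ be the discrete set consisting of the zeros of the discriminant and the poles of the coefficients of the monic irreducible factors $P_i$ of $P_f$. The surface
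$$S_i=\{(x,y):x\notin E,\ P_i(x,y)=0\}$$
is a finite unbranched cover of $\mathbb C\setminus E$. It is connected. Otherwise the elementary symmetric functions of the roots in one component would extend meromorphically across $E$ and give a proper factor of $P_i$.

The function $H$ has uncountably many zeros on $S_i$, so it vanishes on $S_i$. Therefore $H(x,\cdot)/P_f(x,\cdot)$ is entire for every $x\notin E$. In particular, $P_f(\cdot,a)\not\equiv0$.

Fix $x\notin E$, and let $y_1,\dots,y_m$ be the roots of $P_f(x,\cdot)$. Choose $r\in[1,2]$ at distance at least $1/(4m)$ from all the numbers $|y_i-a|$. On the circle $|y-a|=r$ we have $|y-y_i|\ge c(1+|y_i|)$, where $c>0$ depends only on $a$ and $m$. The maximum principle gives, for $x$ outside a discrete set,
$$|w(x)|\prod_i(1+|y_i|)\le C\max_{|y-a|\le2}|H(x,y)|.$$
The product bounds every coefficient of $P_f(x,\cdot)$. Thus the coefficients of $wP_f$ satisfy the stated bound. They are meromorphic and locally bounded, hence entire. ∎

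*Proof of Theorem 2.* Apply Lemma 2 with $H$ equal to the given relation. This yields a nondegenerate relation $wP_f$ with coefficients in the same class.

In case (a), multiply it by a nonzero function whose Fourier transform lies in $C_c^\infty$. The new coefficients decrease faster than every power on $\mathbb R$. By Paley–Wiener, their Fourier transforms are continuous and compactly supported. The hypotheses of Theorem 1, including (2), hold.

In case (b), take the coefficients in $\mathcal G_{\sigma'}$ with $\sigma'>\sigma$, and multiply by $e^{-\eta x^2}$. For small $\eta>0$ there is $\sigma_1>\sigma$ such that
$$|a_j(x)|\le C(1+|x|)^Ce^{-\eta(\operatorname{Re}x)^2}e^{(\operatorname{Im}x)^2/(2\sigma_1^2)}.$$
Hence $a_j\Lambda^k$ is bounded on $\mathbb R$. Shifting the Fourier integral to the line $\operatorname{Im}x=-\sigma_1^2t$ gives $|\hat a_j(t)|\le C(1+|t|)^Ce^{-\sigma_1^2t^2/2}$. This implies (2). ∎

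## 5. Proof of Theorem 3

### Auxiliary densities

Take a nonzero even function $\beta\ge0$ in $C_c^\infty(-1/8,1/8)$. Let $k$ be the probability density proportional to $\hat\beta^2$. Its characteristic function is nonnegative, positive near $0$, and supported in $[-1/4,1/4]$. The function $k$ is entire, and for every $l$,
$$|k(x)|\le C_l(1+|x|)^{-l}e^{|\operatorname{Im}x|/4}.$$
Put $k_l(x)=lk(lx)$ for $l\ge1$.

Let $q=q_*$ be the convolution of $k$ with the density proportional to $(1+y^2)^{-3}$. It is even and entire, and $q(y)\asymp(1+|y|)^{-6}$ on $\mathbb R$. In particular it has a finite fourth moment. The bound on $k$ and Cauchy's estimate give, for $y\in\mathbb R$ and $u\in\mathbb C$,
$$|q(y-u)|+|q'(y-u)|\le C(1+|u|)^6e^{|\operatorname{Im}u|/4}q(y). \tag{11}$$

Let $\mathcal U$ be the set of densities between $g_*/2$ and $2g_*$. Fix $\gamma=(\theta,g,q)$ with $\theta$ interior and $g\in\mathcal U$, and fix a unit vector $v$. With $L=N+6\kappa$, define the Hilbert norms
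$$\|A\|^2=\iint\frac{|A(y,z)|^2(1+|z|)^L}{q(y)}\,dy\,dz,\qquad \|K\|_*^2=\int|K(z)|^2(1+|z|)^L\,dz.$$
For bounded real $b$, put
$$A_K(b)(y,z)=\int\big[b(x)q(y-f_\theta(x))-v\cdot\dot f_\theta(x)\,q'(y-f_\theta(x))\big]K(z-x)g(x)\,dx.$$
Our choice of $N$ gives $\Lambda(x)^7(1+|x|)^{L/2}g(x)\le C(1+|x|)^{-2}$. By (11) and Minkowski's inequality,
$$\|A_K(b)\|\le C(1+\|b\|_\infty)\|K\|_*. \tag{12}$$

### Two lemmas

**Lemma 3.** Let $K$ be the $N(0,\sigma^2)$ density, respectively a finite linear combination of the $k_l$. If $\inf_b\|A_K(b)\|>0$, then $f_\theta$ lies on a $\mathcal G_\sigma$-curve, respectively a $\mathcal B$-curve. The defining function can be taken to be
$$H(x,y)=\iint h(y',z)q(y'-y)K(z-x)\,dy'\,dz,\qquad \iint\frac{h(y,z)^2q(y)}{(1+|z|)^L}\,dy\,dz<\infty. \tag{13}$$

*Proof.* The map $b\mapsto A_K(b)$ is affine. By Hilbert space duality, there is an $h$ as in (13) that annihilates every $A_K(b)-A_K(0)$ but not $A_K(0)$.

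For complex $x$ we have $\|K(\cdot-x)\|_*\le C(1+|x|)^{L/2}W(\operatorname{Im}x)$. Together with (11) and Cauchy–Schwarz, this proves (3). By Fubini's and Morera's theorems, $H$ is entire. The two properties of $h$ read
$$\int b(x)H(x,f_\theta(x))g(x)\,dx=0\ \text{ for all bounded }b,\qquad \int v\cdot\dot f_\theta(x)\,\partial_yH(x,f_\theta(x))g(x)\,dx\ne0.$$
The first gives $H(x,f_\theta(x))=0$ a.e. The second gives $H\not\equiv0$. ∎

**Lemma 4.** Suppose the error density satisfies $\|p\|_*<\infty$ and $\inf_b\|A_p(b)\|=0$. For every $\eta>0$ there is a bounded $b$ with $\int bg=0$ such that $\gamma_r=(\theta+rv,(1+rb)g,q)$ satisfies
$$\chi^2(\mathbb P_{\gamma_r},\mathbb P_\gamma)\le\eta^2r^2\qquad\text{for all sufficiently small }r>0.$$

*Proof.* The density of $\mathbb P_\gamma$ is $\pi_\gamma(y,z)=\int q(y-f_\theta(x))p(z-x)g(x)\,dx$. Restrict this integral to $|x-z|\le R$, where $\Pr(|\varepsilon|\le R)>0$. Since $q(y-u)\ge cq(y)(1+|u|)^{-6}$ for real $u$,
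$$\pi_\gamma(y,z)\ge c\,q(y)(1+|z|)^{-L}. \tag{14}$$

We have $|\int bg|=|\iint A_p(b)|\le C\|A_p(b)\|$. Centering $b$ subtracts $(\int bg)\pi_\gamma$ from $A_p(b)$, and $\|\pi_\gamma\|<\infty$ by (12). So the infimum is still zero over centered $b$.

For centered $b$, the likelihood ratio of the full data $(X,Y,Z)$ is
$$R_r=(1+rb(X))\frac{q(Y-f_{\theta+rv}(X))}{q(Y-f_\theta(X))}.$$
By (11), $|R_r-1|\le C_b\,r\Lambda(X)^7$, and $E_\gamma\Lambda(X)^{14}<\infty$. Thus $(R_r-1)/r$ converges in $L^2$ to
$$b(X)-v\cdot\dot f_\theta(X)\,q'(\xi)/q(\xi).$$
The conditional expectation of this limit given $(Y,Z)$ is $A_p(b)/\pi_\gamma$. The observed likelihood ratio is $E_\gamma[R_r\mid Y,Z]$. Therefore, by (14),
$$\lim_{r\to0}r^{-2}\chi^2(\mathbb P_{\gamma_r},\mathbb P_\gamma)=\iint\frac{A_p(b)^2}{\pi_\gamma}\le C\|A_p(b)\|^2,$$
with $C$ independent of $b$. ∎

### Choice of the error density

Let a countable set of pairs $(\theta,g)$ be given. If none of the corresponding $f_\theta$ lies on a $\mathcal G_\sigma$-curve, Lemma 3 shows that Lemma 4 applies at all these pairs with Gaussian $p$.

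Suppose instead that none lies on a $\mathcal B$-curve. We construct one density $p$ for which Lemma 4 applies at all the pairs. List them so that each appears infinitely often, and write $A^i$ for the map attached to the $i$th pair.

Start with $c_1=1$. Given $c_1,\dots,c_i$, set $K_i=\sum_{l\le i}c_lk_l$. By Lemma 3, choose $b_i$ with $\|A^i_{K_i}(b_i)\|\le1/i$. Then choose $c_{i+1}>0$ such that
$$c_{i+1}\Big(1+\|k_{i+1}\|_*+\max_{l\le i}\|A^l_{k_{i+1}}(b_l)\|\Big)\le2^{-i-1}.$$
Let $p=\sum c_lk_l/\sum c_l$. Then $\|p\|_*<\infty$, so $p\in L^2$. Its characteristic function is positive everywhere, because at any given point all terms are nonnegative and those with large $l$ are positive. By linearity in $K$ and (12),
$$\|A^i_p(b_i)\|\le1/i+2^{-i}\to0,$$
as required.

### Parts (a) and (b)

Use the single pair $(\theta_0,g_*)$. Apply Lemma 4 with $\eta=M^{-2}$ and $r=M/\sqrt n$, and let $M=M_n\to\infty$ sufficiently slowly. This gives $\gamma_n$ with
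$$n\chi^2(\mathbb P_{\gamma_n},\mathbb P_{\gamma_0})\to0,\qquad\sqrt n|\theta_n-\theta_0|\to\infty.$$
If $\sqrt n(T_n-\theta_0)$ is tight under $\gamma_0$, then by (10) it is tight under $\gamma_n$. Hence $\sqrt n(T_n-\theta_n)$ is not tight under $\gamma_n$.

### Part (c)

Let $B$ be a closed ball in the interior of $\Theta$ on which the hypothesis holds. With the $L^1$ metric on $\mathcal U$, the space $B\times\mathcal U$ is complete and separable. Choose a countable dense set $\mathcal D$ of pairs with $\theta$ interior to $B$ and
$$\tfrac12<\inf g/g_*\le\sup g/g_*<2.$$
Choose $p$ as above, so that Lemma 4 applies on $\mathcal D$. Given an estimator $T_n$ and an integer $M\ge1$, define
$$E_M=\big\{(\theta,g):\ \mathbb P_{(\theta,g,q)}^{\otimes n}(\sqrt n|T_n-\theta|>M)\le\tfrac14\text{ for all }n\big\}.$$
The map $(\theta,g)\mapsto\mathbb P_{(\theta,g,q)}$ is continuous in total variation. By Fatou's lemma, each probability in this definition is lower semicontinuous. So $E_M$ is closed.

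Suppose $E_M$ has nonempty interior. That interior contains a point of $\mathcal D$. Apply Lemma 4 there with $\eta=1/(12M)$ and $r=3M/\sqrt n$. For large $n$, the perturbed pair also lies in $E_M$. By (10), the two sample laws are within $1/4$ in total variation. But the events
$$\{\sqrt n|T_n-\theta|\le M\}\quad\text{and}\quad\{\sqrt n|T_n-\theta-rv|\le M\}$$
are disjoint, and each has probability at least $3/4$ under the corresponding law. This forces total variation at least $1/2$, a contradiction.

By Baire's theorem, some pair lies outside $\bigcup_ME_M$. At that pair, $\sqrt n(T_n-\theta)$ is not tight. ∎

**Remark (normal $\xi$).** Suppose $\Lambda$ is bounded. We may then take $q$ standard normal, replacing the weight $q(y)$ by $e^{-3y^2/4}$ in the norm, in the condition on $h$, and in (14). Indeed:

* $q(y-u)\ge ce^{-3y^2/4}$ for bounded real $u$;
* $q(\cdot-u)$ and $q'(\cdot-u)$ are bounded in $L^2(e^{3y^2/4}dy)$, locally uniformly in complex $u$;
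* $|R_r-1|/r\le C_be^{C|\xi|}$, which is square integrable.

These facts replace (11). The only change in the conclusions is that (3) becomes $|H(x,y)|\le C(y)(1+|x|)^{L/2}W(\operatorname{Im}x)$, with $C(y)$ locally bounded.

## 6. Proofs of Theorems 4 and 5

*Proof of Theorem 4.* By Lemma 2, an algebroid function lying on a $\mathcal B$-curve or a $\mathcal G_\sigma$-curve has a relation with coefficients in that class. The negative statements therefore follow from Theorem 3. The positive statements follow from Theorem 2. ∎

For Theorem 5 we use Hardy's theorem [7]. If, on the real line,
$$|F(x)|\le C(1+|x|)^Ce^{-x^2/(2\sigma^2)},\qquad\Big|\int F(x)e^{itx}dx\Big|\le C(1+|t|)^Ce^{-\sigma^2t^2/2},$$
then $F$ is a polynomial times $e^{-x^2/(2\sigma^2)}$.

*Proof of Theorem 5.* Conditions (Id) and (S) hold for every $g$. The relation $y-f(x)$ has coefficients in $\mathcal G_\tau$. So Theorem 2(b) settles the case $\sigma<\tau$.

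Let $\sigma\ge\tau$. By the proof of Theorem 3(c) and the remark, it suffices to show that no nonzero $H$ of the form (13), with $K=p$, vanishes on the graph of $f_\theta$.

Suppose such an $H$ exists, and choose a real $a$ with $H(\cdot,a)\not\equiv0$. By Lemma 2,
$$H(x,a)=w(x)(a-f_\theta(x)),$$
where $w$ and $F=wf_\theta$ are nonzero elements of $\mathcal G_\sigma$.

Consider the line $x=u+it$. Where $|u|\le2|t|$, use the bound for $F$. Elsewhere, use the bound for $w$ and $|f_\theta(u+it)|\le2e^{-3u^2/(8\tau^2)}$. This gives
$$\int|F(u+it)|\,du\le C(1+|t|)^Ce^{t^2/(2\sigma^2)}.$$
Shifting the contour to $\operatorname{Im}x=\sigma^2t$ proves Hardy's bound on the Fourier transform of $F$. On the real line,
$$|F(x)|\le C(1+|x|)^Ce^{-x^2/(2\tau^2)}. \tag{15}$$
Since $\tau\le\sigma$, Hardy's theorem shows that $F$ is a polynomial times $e^{-x^2/(2\sigma^2)}$. If $\tau<\sigma$, then (15) forces $F=0$, a contradiction.

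If $\tau=\sigma$, then $w$ is a nonzero polynomial and
$$H(x,a)=aw(x)-\theta w(x)e^{-x^2/(2\sigma^2)}.$$
This equals $p*S$, where $S$ is a polynomial plus a nonzero distribution supported at $0$. By (13), it also equals $p*h_a$, where $h_a(z)=\int h(y,z)q(y-a)\,dy$ is a function in $L^2((1+|z|)^{-L}dz)$. Gaussian convolution is injective on tempered distributions, so $S=h_a$. This is impossible, because $S$ is not a locally integrable function. ∎

**Two further negative examples.** Take $\Theta=[1,2]$. Theorem 3(c) rules out $\sqrt n$-consistency in the following cases, at every Gaussian noise level.

1. $f_\theta=\theta u$, where $u$ is bounded, continuous and nowhere analytic. It may be $C^\infty$. If a nonzero entire $H$ vanished on the graph, take the least $j\ge1$ with $\partial_y^jH(x,f_\theta(x))\not\equiv0$. The implicit function theorem applied to $\partial_y^{j-1}H$ would make $u$ analytic on an interval.

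2. $f_\theta(x)=\theta\arctan x$. If $H$ satisfies (3) and vanishes on the graph, then $H(\tan(y/\theta),y)=0$ by analytic continuation. For real $x$, the function $H(x,\cdot)$ therefore vanishes on an arithmetic progression of step $\pi\theta\le2\pi$. If it were nonzero, Jensen's formula [10] would make the mean of $\log|H(x,\cdot)|$ on $|y|=r$ at least $(1/\pi-o(1))r$. But (3) bounds that mean by $r/(2\pi)+O(\log r)$. Thus $H\equiv0$.

## 7. Asymptotic normality

**Proposition 6.** Assume (Id). Suppose that, for $\theta$ near $\theta_0$, $f_\theta$ has a relation
$$P_\theta=\sum_{r=1}^Rc_r(\theta)P_r,$$
where the $c_r$ are $C^1$ and the $P_r$ have degree at most $m$. Suppose that the coefficients of the $P_r$ satisfy the conditions of Theorem 1, including (2), that $P=P_{\theta_0}$ is nondegenerate of degree $m$, and that $E|Y|^{4m-2}<\infty$. Then the one-step correction of $\hat\theta$ defined below is asymptotically normal at rate $\sqrt n$.

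This applies to the examples (1), under the error laws of Theorem 2, when the pieces are distinct at $\theta_0$ and each has positive probability. Take $P_\theta=w(x)\prod_i(y-f_{\theta,i}(x))$, with a fixed multiplier $w$ as in the proof of Theorem 2.

*Proof.* For $\mu\in\mathbb R^{2m-2}$, let $A_\mu=1+\sum_{k=2}^{2m-1}\mu_k\partial_y^k$. On polynomials of degree at most $2m-1$, the operator $\mathcal EQ(y)=EQ(y+\xi)$ has inverse $A_{\mu_0}$ for a unique $\mu_0$.

For a polynomial $Q(x,y)$, let $Q^\omega(z,y)$ be obtained by replacing each coefficient $a(x)$ by $\int e^{itz}\hat a(t-\omega)/\varphi(t)\,dt$. These functions are bounded by (2), and $EQ^\omega(x+\varepsilon,y)=e^{i\omega x}Q(x,y)$. Put $\zeta=(\theta,\mu)$ and
$$G(\zeta)=\Big(\epsilon_\omega\big(A_\mu[y^lP_\theta]\big)^\omega(Z,Y)\Big)_{\omega\in\mathbb Q,\ 0\le l<m}.$$
For sufficiently small deterministic weights $\epsilon_\omega>0$, this is a finite combination, with $C^1$ coefficients in $\zeta$, of fixed square-integrable random elements of $\ell^2$. We regard $\ell^2$ as a real Hilbert space. We have $EG(\zeta_0)=0$.

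We claim that the derivative $\mathcal J$ of $EG$ at $\zeta_0$ is injective. Let $(v,\dot\mu)$ be in its kernel. On polynomials of degree at most $2m-1$, write
$$B=\mathcal E\sum_k\dot\mu_k\partial^k=\sum_{k=2}^{2m-1}\beta_k\partial^k.$$
Also write $P(x,f(x)+u)=uR_x(u)$. Differentiating the relation in $\theta$ gives $\dot P_{\theta_0}(x,f(x))=-\partial_yP(x,f(x))\dot f(x)$ a.e. Fourier uniqueness then shows that a.s., for every polynomial $Q(u)$ of degree less than $m$,
$$B[uQR_X](0)=Q(0)\,\partial_yP(X,f(X))\,v\cdot\dot f(X). \tag{16}$$

Suppose $m\ge2$. By nondegeneracy, the span of the $R_x$, over the full-probability set where (16) holds, has no common root and contains some $R_1$ of degree $m-1$. It therefore contains an $R_2$ coprime to $R_1$. The map $(Q_1,Q_2)\mapsto Q_1R_1+Q_2R_2$, on pairs of degree at most $m-2$, is injective. By dimension, its range consists of all polynomials of degree at most $2m-3$.

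Taking $Q=uQ_i$ in (16) now gives $B[u^k](0)=0$ for $2\le k\le2m-1$. Hence $B=0$ and $\dot\mu=0$. If $m=1$, there is no $\mu$ and $B=0$ already. In both cases (16) gives $v=0$, proving the claim.

Let $\bar G_n$ be the sample mean of $G$, and let $\hat\mu$ minimize $\|\bar G_n(\hat\theta,\mu)\|$. This is a linear least-squares problem whose linear part converges to an injective map. By Theorem 1, $\|\bar G_n(\hat\theta,\mu_0)\|=O_P(n^{-1/2})$. Thus $\hat\zeta=(\hat\theta,\hat\mu)$ is $\sqrt n$-consistent.

Let $\mathcal J_n$ be the derivative of $\bar G_n$ at $\hat\zeta$. On the event, of probability tending to one, that it is injective, set
$$\tilde\zeta=\hat\zeta-(\mathcal J_n^*\mathcal J_n)^{-1}\mathcal J_n^*\bar G_n(\hat\zeta).$$
We have $\mathcal J_n\to\mathcal J$ in probability and $\bar G_n(\hat\zeta)=\bar G_n(\zeta_0)+\mathcal J(\hat\zeta-\zeta_0)+o_P(n^{-1/2})$. Hence
$$\sqrt n(\tilde\zeta-\zeta_0)=-(\mathcal J^*\mathcal J)^{-1}\mathcal J^*\sqrt n\,\bar G_n(\zeta_0)+o_P(1).$$
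The finite-dimensional central limit theorem completes the proof. ∎

## 8. Scope

The constants in the upper bounds depend on $\gamma_0$, and no claim is made about computing $\hat\theta$ efficiently. For a rough function with no smoother relation, Theorem 1 need not improve the slower rates in [2].

The lower bounds use design densities with polynomial tails, so the thresholds concern the model in which $g$ is unrestricted. They exclude the rate $\sqrt n$ without identifying the optimal slower rate.

Theorem 3 applies to all regression families satisfying its growth assumption, whereas the equivalence in Theorem 4 is proved for algebroid functions. Two cases remain open: non-algebroid functions lying on a curve satisfying (3), and the boundary $\sigma=\sigma_*(f)$ for general $f$.

## References

1. S. Bonhomme. Functional differencing. *Econometrica* 80 (2012).
2. C. Butucea and M.-L. Taupin. New M-estimators in semi-parametric regression with errors in variables. *Ann. Inst. H. Poincaré Probab. Statist.* 44 (2008), 393–421. arXiv:math/0511105.
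3. G. Chamberlain. Asymptotic efficiency in semi-parametric models with censoring. *J. Econometrics* 32 (1986).
4. D. Donoho and R. Liu. The "automatic" robustness of minimum distance functionals. *Ann. Statist.* 16 (1988).
5. T. Garcia and Y. Ma. Simultaneous treatment of unspecified heteroskedastic model error distribution and mismeasured covariates for restricted moment models. *J. Econometrics* 200 (2017), 194–206.
6. A. González-Sanz, G. Mordant, Á. Samperio and B. Sen. Estimation of algebraic sets: extending PCA beyond linearity. arXiv:2508.01976.
7. G. H. Hardy. A theorem concerning Fourier transforms. *J. London Math. Soc.* 8 (1933), 227–231.
8. H. Hong and E. Tamer. A simple estimator for nonlinear error in variable models. *J. Econometrics* 117 (2003), 1–19.
9. F. Jiang, Y. Ma and R. J. Carroll. A spline-assisted semiparametric approach to nonparametric measurement error models. arXiv:1804.00793.
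10. B. Ya. Levin. *Lectures on Entire Functions.* American Mathematical Society, 1996.
11. Y. Ritov and P. J. Bickel. Achieving information bounds in non and semiparametric models. *Ann. Statist.* 18 (1990).
12. S. Shklyar. Equivariant adjusted least squares estimator in two-line fitting model. arXiv:1604.02928.
13. L. A. Stefanski. Unbiased estimation of a nonlinear function of a normal mean with application to measurement error models. *Comm. Statist. Theory Methods* 18 (1989).
14. M.-L. Taupin. Semi-parametric estimation in the nonlinear structural errors-in-variables model. *Ann. Statist.* 29 (2001), 66–93.
15. A. Tsiatis and Y. Ma. Locally efficient semiparametric estimators for functional measurement error models. *Biometrika* 91 (2004).
16. K. Usevich and I. Markovsky. Adjusted least squares fitting of algebraic hypersurfaces. arXiv:1412.2291.
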